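\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathsf a}
\newcommand{\zz}{\mathbf z}
\newcommand{\Nt}{\lfloor nt\rfloor}

\begin{document}
\title{Symmetric stochastic integrals with respect to solutions of nonlinear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the $\nu$-symmetric Riemann sums along the time trajectories of a nonlinear fractional stochastic heat equation, for every temporal H\"older index $0<H\le 1/4$. The error in the chain rule is a finite sum of local counterterms plus a conditionally Gaussian fluctuation. For a rule of order $\ell$, the chain rule breaks down at $H=1/(2\ell+2)$, well above the Gaussian threshold $1/(4\ell+2)$. After renormalization it holds down to the Gaussian threshold, where an independent Brownian motion appears. For the classical heat equation we extend the formula of Burdzy and Swanson to multiplicative noise and to the KPZ equation. The extended formula has a new correction term, proportional to $\pi-3$.
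\end{abstract}

\section{Introduction}

Let $\dot W$ be a space-time white noise, let $1<\gamma\le2$, and consider the mild solution of
\begin{equation}\label{spde}
\partial_tu=-\tfrac12(-\partial_x^2)^{\gamma/2}u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
We are interested in the process $X_t=u(t,0)$. Its increments over a time $\tau$ have size $\tau^H$, where
\[
H=\frac{\gamma-1}{2\gamma}\in\Big(0,\frac14\Big],
\]
so It\^o calculus does not apply to it. Write $t_j=j/n$ and $\Delta X_j=X_{t_{j+1}}-X_{t_j}$. Given a probability measure $\nu$ on $[0,1]$ that is invariant under $y\mapsto1-y$, one tries to define $\int g(X)\,d^\nu X$ as the limit of the $\nu$-\emph{symmetric Riemann sums}
\[
S_n^\nu(g,t)=\sum_{j=0}^{\Nt-1}\Delta X_j\int_0^1g(X_{t_j}+y\Delta X_j)\,\nu(dy).
\]
We exclude Lebesgue measure, for which the sums telescope. The \emph{order} of $\nu$ is the smallest integer $\ell\ge1$ such that
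\begin{equation}\label{kappa}
\kappa_\nu:=\frac1{(2\ell)!}\Big(\frac1{(2\ell+1)4^\ell}-\int_0^1(y-\tfrac12)^{2\ell}\nu(dy)\Big)\neq0 .
\end{equation}
The trapezoidal rule has $\ell=1$ and $\kappa_\nu=-1/12$, and Simpson's rule has $\ell=2$. A related scheme is the midpoint sum
\[
M_n(g,t)=\sum_{j=1}^{\lfloor nt/2\rfloor}g(X_{t_{2j-1}})(X_{t_{2j}}-X_{t_{2j-2}}).
\]

For Gaussian integrators these sums are well understood. Fractional Brownian motion was treated in \cite{GNRV,CN,NRS,BNN}. Harnett, Jaramillo and Nualart \cite{HJN} extended the theory to a class of self-similar Gaussian processes, and showed that the threshold depends only on the size of the increments. When $\sigma=1$ and $b=u_0=0$, the process $X$ is a multiple of a bifractional Brownian motion, and the following is known.

\begin{theorem}[\cite{HJN,BS}]\label{gauss}
Let $\sigma=1$, $b=u_0=0$ and $f\in C^\infty(\R)$. Let $B$ be a Brownian motion independent of $X$.
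\begin{enumerate}[(a)]
\item If $H>\frac1{4\ell+2}$, then $S^\nu_n(f',t)\to f(X_t)-f(X_0)$ in probability. If $H=\frac1{4\ell+2}$, the sums converge in law to $f(X_t)-f(X_0)-c\int_0^tf^{(2\ell+1)}(X_s)\,dB_s$ for a constant $c$.
\item If $\gamma=2$, then $M_n(f',t)$ converges in law to $f(X_t)-f(X_0)-\frac\kappa2\int_0^tf''(X_s)\,dB_s$ for a constant $\kappa>0$.
\end{enumerate}
\end{theorem}

Part (b) is the theorem of Burdzy and Swanson. It builds on Swanson's study of the variations of $X$, which shows in particular that the signed cubic variation is zero \cite{Sw}.

Much less is known when $\sigma$ is not constant. To first order, the increments of $X$ are those of a fractional Brownian motion multiplied by $\sigma(X)$ \cite{KSXZ}. This determines the quartic variation when $\gamma=2$; see \cite{PT,LHYS}, and \cite{Das} for the KPZ equation. Chong \cite{Chong} proved a central limit theorem for power variations when the noise is spatially colored and $H>1/4$, and found no asymptotic bias. These results do not identify the limits of $S_n^\nu$ or $M_n$, which depend on corrections to the Gaussian approximation. As far as we know, no analogue of Theorem \ref{gauss} has been proved for non-constant $\sigma$.

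We prove such an analogue here for every $\gamma$ and $\nu$. The answer differs from the one that the local Gaussian approximation suggests.

\subsection{Main results}

Throughout the paper we assume the following.
\begin{enumerate}[(H.1)]
\item The function $b$ is Lipschitz, and $\sigma$ is smooth with bounded derivatives of all orders $\ge1$.
\item The initial condition is independent of $W$. For every $p<\infty$ it satisfies $\|u_0(x)\|_p\le C_p$ and $\|u_0(x)-u_0(y)\|_p\le C_p|x-y|^{\gamma H}$.
\end{enumerate}
Here $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Let $p_t$ be the density with Fourier transform $e^{-t|\xi|^\gamma/2}$, and set $p_t=0$ for $t\le0$. Define
\begin{equation}\label{theta}
\va=\int_0^1p_r(0)\,dr,\qquad
\theta=3\int_0^\infty\!\!\int_\R\big(p_k(y)-p_{k-1}(y)\big)^2\Big(\int_k^{|k-1|}p_r(y)\,dr\Big)dy\,dk,
\end{equation}
where the inner integral is oriented. Lemma \ref{lem:theta} shows that
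\[
\theta>0\ \text{ for every }\gamma\in(1,2],\qquad\text{and}\qquad\theta=1-\frac3\pi\ \text{ for }\gamma=2 .
\]
Put $\theta_\ell=\frac\ell3(2\ell+1)!!\,\va^{\ell-1}\theta$, so that $\theta_1=\theta$. Let $\rho(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$, write $x^q=\sum_ic_{q,i}\mathrm{He}_i(x)$ in terms of the monic Hermite polynomials, and set
\[
\varsigma_q^2=\va^q\sum_{i\ge2}c_{q,i}^2\,i!\sum_{k\in\Z}\rho(k)^i,\qquad
\kappa^2=2\va^2\sum_{k\in\Z}(-1)^k\rho(k)^2 .
\]

Let $\Fc$ be the $\sigma$-field generated by $u_0$ and $W$, and let $B$ be a Brownian motion independent of $\Fc$. We say that $Y_n\to Y$ \emph{stably} if $(Y_n,\eta)\to(Y,\eta)$ in law for every $\Fc$-measurable random variable $\eta$. For processes we use the Skorohod space $\mathbf D[0,\infty)$. Uniform convergence on compact intervals in probability is abbreviated u.c.p.

The first result describes all smooth weighted variations of $X$, down to the scale of their random fluctuations.

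\begin{theorem}\label{thm:var}
Let $U$ be an open interval that almost surely contains the range of $X$. Let $q\ge2$ be an integer, $A\in C^\infty(U^2)$, and $F(x,y)=A(x,y)(y-x)^q$.
\begin{enumerate}[(a)]
\item There are smooth functions $\Cc_m$, indexed by the integers $m$ with $q\le2m\le q+\frac1{2H}$, such that
\begin{multline*}
n^{qH-\frac12}\Big(\sum_{j=0}^{\Nt-1}F(X_{t_j},X_{t_{j+1}})-\sum_mn^{1-2mH}\int_0^t\Cc_m(X_s)\,ds\Big)\\
\longrightarrow\ \varsigma_q\int_0^tA(X_s,X_s)\sigma(X_s)^q\,dB_s\qquad\text{stably.}
\end{multline*}
The function $\Cc_m(x)$ is a linear combination of the products
\[
\partial_1^{i}\partial_2^{i'}A(x,x)\prod_{l=1}^m(\sigma^2)^{(i_l)}(x),\qquad i+i'+i_1+\dots+i_m=2m-q,
\]
with coefficients depending only on $\gamma$, $q$ and $m$. If $q=2\ell+1$ and $A$ is symmetric, the first of these functions is
\begin{equation}\label{lead}
\Cc_{\ell+1}(x)=\theta_\ell\,A(x,x)\,\sigma(x)^{2\ell+1}\sigma'(x).
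\end{equation}
\item If $q=2$, then, stably,
\[
n^{2H-\frac12}\sum_{j=0}^{\Nt-1}(-1)^jF(X_{t_j},X_{t_{j+1}})\longrightarrow\kappa\int_0^tA(X_s,X_s)\sigma(X_s)^2\,dB_s .
\]
\end{enumerate}
\end{theorem}

The number of counterterms grows without bound as $H\downarrow0$. The proof gives a finite algorithm for their coefficients, but we evaluate only the first one.

The change-of-variable formulas are the next two theorems. For $f\in C^\infty(\R)$, let $\Cc_m^{\nu,f}$ be the counterterms associated with $q=2\ell+1$ and
\begin{equation}\label{Fnu}
F(x,y)=f(y)-f(x)-(y-x)\int_0^1f'(x+a(y-x))\,\nu(da).
\end{equation}

\begin{theorem}\label{thm:nu}
Let $\nu$ have order $\ell$ and let $f\in C^\infty(\R)$. Put
\[
D_t=\kappa_\nu\theta_\ell\int_0^t\big(f^{(2\ell+1)}\sigma^{2\ell+1}\sigma'\big)(X_s)\,ds .
\]
\begin{enumerate}[(a)]
\item The following limits hold u.c.p.:
\begin{align*}
S_n^\nu(f',t)&\to f(X_t)-f(X_0)&&\text{if }H>\tfrac1{2\ell+2},\\
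S_n^\nu(f',t)&\to f(X_t)-f(X_0)-D_t&&\text{if }H=\tfrac1{2\ell+2},\\
n^{(2\ell+2)H-1}S_n^\nu(f',t)&\to-D_t&&\text{if }H<\tfrac1{2\ell+2}.
\end{align*}
\item For $H\ge\frac1{4\ell+2}$, define the renormalized sums
\[
\widehat S_n^\nu(f',t)=S_n^\nu(f',t)+\sum_{\ell+1\le m\le\frac1{2H}}n^{1-2mH}\int_0^t\Cc_m^{\nu,f}(X_s)\,ds .
\]
If $H>\frac1{4\ell+2}$, they converge u.c.p.\ to $f(X_t)-f(X_0)$. If $H=\frac1{4\ell+2}$, they converge stably to
\[
f(X_t)-f(X_0)-\kappa_\nu\varsigma_{2\ell+1}\int_0^t\big(f^{(2\ell+1)}\sigma^{2\ell+1}\big)(X_s)\,dB_s .
\]
\end{enumerate}
\end{theorem}

Since $\theta_\ell>0$, the threshold in (a) is sharp for every non-constant $\sigma$. Indeed, $D$ is not identically zero when $f(x)=x^{2\ell+1}$ and $u_0$ is a constant at which $\sigma\sigma'\ne0$.

\begin{theorem}\label{thm:heat}
Let $\gamma=2$ and $f\in C^\infty(\R)$. The signed cubic variation of $X$ exists:
\[
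\sum_{j=0}^{\Nt-1}(\Delta X_j)^3\longrightarrow\Big(1-\frac3\pi\Big)\int_0^t(\sigma^3\sigma')(X_s)\,ds\qquad\text{u.c.p.}
\]
The trapezoidal sums of $f'$ converge u.c.p., and the midpoint sums converge stably. Their limits $\int f'(X)\circ dX$ and $\int f'(X)\,d^MX$ satisfy
\begin{align*}
f(X_t)-f(X_0)&=\int_0^tf'(X_s)\circ dX_s-\frac{\pi-3}{12\pi}\int_0^t(f'''\sigma^3\sigma')(X_s)\,ds,\\
f(X_t)-f(X_0)&=\int_0^tf'(X_s)\,d^MX_s+\frac\kappa2\int_0^t(f''\sigma^2)(X_s)\,dB_s-\frac{\pi-3}{12\pi}\int_0^t(f'''\sigma^3\sigma')(X_s)\,ds .
\end{align*}
\end{theorem}

The first formula has the form found by Errami and Russo \cite{ER} for abstract processes of finite cubic variation.

Now take $\gamma=2$, $b=0$, $\sigma(u)=\lambda u$ with $\lambda\ne0$, and $u_0=e^{\lambda h_0}$, where $h_0$ is deterministic, bounded and $\frac12$-H\"older. Then $u$ is almost surely strictly positive \cite{Mu}, and $h=\lambda^{-1}\log u$ is the Cole--Hopf solution of the KPZ equation
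\[
\partial_th=\tfrac12\partial_x^2h+\tfrac\lambda2(\partial_xh)^2+\dot W .
\]

\begin{corollary}\label{cor:kpz}
The process $Y_t=h(t,0)$ has signed cubic variation $\lambda(1-3/\pi)t$. With the modes of convergence of Theorem \ref{thm:heat},
\begin{align*}
f(Y_t)-f(Y_0)&=\int_0^tf'(Y_s)\circ dY_s-\lambda\frac{\pi-3}{12\pi}\int_0^tf'''(Y_s)\,ds\\
&=\int_0^tf'(Y_s)\,d^MY_s+\frac\kappa2\int_0^tf''(Y_s)\,dB_s-\lambda\frac{\pi-3}{12\pi}\int_0^tf'''(Y_s)\,ds .
\end{align*}
On any time interval, the laws of $Y$ for different values of $\lambda$ are mutually singular. Each is also singular with respect to the law of its own time reversal, and to that of any multiple of a fractional Brownian motion of index $1/4$.
\end{corollary}

Up to normalization, the constant $1-3/\pi$ agrees with the short-time third cumulant of the stationary KPZ height obtained in the physics literature by Krajenbrink and Le Doussal \cite{KLD}.

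\medskip\noindent
The main differences from earlier work are these.
\begin{itemize}
\item The calculus of \cite{GNRV,BS,BNN,HJN} is carried over to non-Gaussian solutions of nonlinear equations, at arbitrarily low regularity.
\item The Gaussian critical index splits in two. The chain rule fails at $1/(2\ell+2)$, and the Brownian correction appears at $1/(4\ell+2)$. The size of the increments alone therefore does not determine the threshold.
\item The counterterms are constructed to all relevant orders, with a remainder estimate strong enough to give a central limit theorem.
\end{itemize}

The proof rests on an estimate for the conditional expectation of a weighted increment given the distant past. We obtain it by iterating It\^o's formula for the forecasts of the solution. This use of forecasts is related to the functional It\^o formula of Viens and Zhang \cite{VZ}. The induction over scales, in which the local terms are fixed by a condition at infinity, borrows from Polchinski's flow equation \cite{Po}; see Duch \cite{Du} for its use in singular SPDEs. Bias terms of many orders also occur in rough volatility statistics \cite{CHLRS}.

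Section \ref{sec:pre} collects preliminary facts. Theorem \ref{thm:var} is proved in Section \ref{sec:var}, and the change-of-variable formulas in Section \ref{sec:sums}. Section \ref{sec:app} contains the kernel estimates and the study of $\theta$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and basic estimates}

We extend the noise to negative times, independently of $u_0$, and let $\Fc_t$ be generated by $u_0$ and the noise up to time $t$. We fix a horizon $T$. Constants $C$ may depend on $T$, on the coefficients and test functions, on the constants in (H.2), and on the exponent $p$. We write $\Pc$ for the smooth functions on $\R$ all of whose derivatives have polynomial growth.

The usual Burkholder and Gronwall arguments (see \cite{Wa,FKM}) give, for $s,t\le T$ and all $p<\infty$,
\begin{equation}\label{holder}
\|u(t,x)\|_p\le C,\qquad\|u(t,x)-u(s,y)\|_p\le C(|t-s|+|x-y|^\gamma)^H .
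\end{equation}
We work with a continuous version of $u$. We also use the scaling $p_t(x)=t^{-1/\gamma}p_1(t^{-1/\gamma}x)$ and the classical bounds \cite{Zo}
\begin{equation}\label{stable}
|p_1^{(i)}(x)|\le C(1+|x|)^{-1-\gamma-i},\qquad i=0,1,2 .
\end{equation}
Finally, we fix the exponents
\begin{equation}\label{exps}
d_*=\Big\lfloor\frac1{2H}\Big\rfloor\ge2,\qquad\beta=\min\{(d_*+1)H,\,1-H\},\qquad\frac12<\delta<\beta .
\end{equation}

\subsection{A moment inequality}

The next lemma is a version of McLeish's mixingale inequality \cite{Mc}; compare the shifted stochastic sewing lemma of \cite{MP}.

\begin{lemma}\label{lem:mix}
Let $p\ge2$ and $\frac12<\delta'<1$. For $j_0\le j<j_1$, let $\xi_j$ be $\Fc_{t_{j+1}}$-measurable with
\[
\big\|\E[\xi_j\mid\Fc_{t_{j+1-k}}]\big\|_p\le M(1+k)^{-\delta'},\qquad0\le k\le j+1-j_0 .
\]
Then $\|\sum_j\xi_j\|_p\le CM\sqrt{j_1-j_0}$. If $p>2$, the same bound holds for the maximum of the partial sums.
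\end{lemma}

\begin{proof}
Let $N=j_1-j_0$ and $\E_i=\E[\,\cdot\mid\Fc_{t_{i\vee j_0}}]$. We have
\[
\xi_j=\E_{j_0}\xi_j+\sum_{l:\,2^l\le N}\big(\E_{j+2-2^l}-\E_{j+2-2^{l+1}}\big)\xi_j .
\]
The first terms add up to at most $CMN^{1-\delta'}$ in $L^p$. The $l$th summand has norm at most $2M2^{-l\delta'}$, and it is a martingale difference as $j$ runs through a residue class modulo $2^l$. By Burkholder's inequality, its sum over $j$ has norm at most $CM2^l(N/2^l)^{1/2}2^{-l\delta'}$. This is summable in $l$. The bound applies to every subinterval of indices, so the maximal version follows from \cite{Mo}.
\end{proof}

\subsection{The Gaussian central limit theorem}

Define
\[
Z_j=n^H\int_{\R^2}\big(p_{t_{j+1}-s}(y)-p_{t_j-s}(y)\big)\,W(ds,dy),\qquad\Gamma_j=Z_j^q-\E Z_j^q .
\]
The semigroup property gives $\int(p_{\tau-s}(y)-p_{-s}(y))^2\,dy\,ds=\va\tau^{2H}$. Hence $(Z_j)$ is a stationary Gaussian sequence with covariance $\va\rho$.

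\begin{lemma}\label{lem:clt}
We have $\|\E[\Gamma_j\mid\Fc_{t_{j+1-k}}]\|_p\le C(1+k)^{H-1}$ for $k\ge0$. The finite dimensional distributions of $n^{-1/2}\sum_{j<nt}\Gamma_j$ converge stably to those of $\varsigma_qB$. For $q=2$, those of $n^{-1/2}\sum_{j<nt}(-1)^j\Gamma_j$ converge stably to those of $\kappa B$.
\end{lemma}

\begin{proof}
Let $Z'=\E[Z_j\mid\Fc_{t_{j+1-k}}]$. By \eqref{stable}, $\|Z'\|_2\le C(1+k)^{H-1}$. The conditional expectation of $\Gamma_j$ is $Q(Z')-\E Q(Z')$ for a polynomial $Q$ with bounded coefficients, which proves the first claim.

Next expand $\Gamma_j$ in Wiener chaos. The first chaos is absent when $q=2$, and in the unsigned sum it telescopes to $O(n^{H-1/2})$. In the chaoses of order at least two, the covariances converge to the stated values because $\sum_k|\rho(k)|<\infty$. The squared norm of each nontrivial contraction is at most
\[
Cn^{-2}\sum_{j_1,\dots,j_4\le nT}|\rho(j_1-j_2)\rho(j_2-j_3)\rho(j_3-j_4)|\le C/n .
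\]
By the Peccati--Tudor theorem \cite{PeTu}, convergence of covariances and vanishing of contractions imply joint convergence to a Gaussian vector. We may include finitely many fixed Wiener integrals in the vector, and they are independent of the other components in the limit. Since $u_0$ is independent of $W$, the convergence is stable.
\end{proof}

\section{Asymptotic behavior of the variations of $X$}\label{sec:var}

\subsection{Forecasts of the solution}\label{sec:fore}

Fix $0<\tau\le t\le T$ and put $\eps=\tau^H$. We look backwards from time $t$ in units of $\tau$. For $z=(r,x)$ in $\Sb=[0,\infty)\times\R$, we call $r$ the \emph{age} of $z$ and write
\[
|z|=r+|x|^\gamma,\qquad\bar z=(r,-x),\qquad o=(0,0),\qquad e=(1,0).
\]
For ages at most $t/\tau$, set $v(r,x)=u(t-r\tau,\tau^{1/\gamma}x)$ and $\Gc_k=\Fc_{t-k\tau}$. The \emph{forecast made at age $k$} is the $\Gc_k$-measurable field
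\[
w_k(r,x)=\big(p_{k-r}*v(k,\cdot)\big)(x)\ \text{ if }r<k,\qquad w_k(r,x)=v(r,x)\ \text{ if }r\ge k .
\]
In particular $w_0=v$. For $\zeta=(k,y)\in\Sb$, let $P_\zeta$ be the field $P_\zeta(r,x)=p_{k-r}(x-y)$. If $k'\le L\le t/\tau$ and $z$ has age at most $L$, the mild equation gives
\begin{equation}\label{mild}
w_{k'}(z)=w_L(z)+\int_{(k',L]\times\R}P_\zeta(z)\Big(\tau\,b(v(\zeta))\,d\zeta+\eps\,\sigma(v(\zeta))\,\widetilde W(d\zeta)\Big).
\end{equation}
Here $\widetilde W$ is the rescaled white noise. Thus $w_k(z)$ is a semimartingale as $k$ decreases.

We split any field $w$ as $w(z)=w(o)+w^+(z)+w^-(z)$, where
\[
w^+(z)=\tfrac12\big(w(z)+w(\bar z)\big)-w(o),\qquad w^-(z)=\tfrac12\big(w(z)-w(\bar z)\big).
\]
Note that $X_t-X_{t-\tau}=-v^+(e)$. The letter $K$ will always denote one of the numbers $1,2,4,\dots$. Put $I_1=[0,1]$, $I_K=(K/2,K]$ for $K\ge2$, and
\[
\chi_K^+(z)=\min\Big\{1,\frac{1+|z|}K\Big\},\qquad\chi_K^-(z)=\chi_K^+(z)^{1/2}.
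\]
These weights measure how much smaller $w_k^\pm(z)$ and $P^\pm_\zeta(z)$ become when $|z|$ is small compared with $k\in I_K$. The precise bounds are in Lemma \ref{lem:kernel}.

\subsection{Construction of the counterterms}

\begin{proposition}\label{prop:key}
Let $q\ge1$ and $g\in\Pc$. There are $G_0,\dots,G_{d_*}\in\Pc$, independent of $t$, $\tau$, $b$ and $u_0$, such that
\[
\xi=\eps^{-q}g(X_t)(X_t-X_{t-\tau})^q-\sum_{d=0}^{d_*}\eps^dG_d(X_t)
\]
satisfies, for every $p<\infty$,
\begin{equation}\label{key}
\big\|\E[\xi\mid\Fc_{t-k\tau}]\big\|_p\le C(1+k)^{-\delta},\qquad0\le k\le t/\tau .
\end{equation}
The function $G_d$ vanishes unless $d+q=2m$ is even. In that case it is a linear combination of the products $g^{(i_0)}\prod_{l=1}^m(\sigma^2)^{(i_l)}$ with $i_0+\dots+i_m=d$, and its coefficients depend only on $\gamma$, $q$ and $d$.
\end{proposition}

\begin{proof}
For $k<1$ the bound follows from \eqref{holder}. We therefore condition on $\Gc_L$, with $1\le L\le t/\tau$.

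\medskip\noindent
\emph{Step 1. Terms.} A \emph{term} $\Psi$ of generation $m$ consists of a function $\varphi\in\Pc$, signs $s_1,\dots,s_N\in\{+,-\}$, and a signed measure $\mu(dk,d\zz)$ on $[0,\infty)\times\Sb^N$ that is finite on each set $\{k\le K\}$. Its \emph{order} is $d=2m+N-q$, and it is \emph{local} if $N=0$. With $\phi_\zz(w)=\varphi(w(o))\prod_iw^{s_i}(z_i)$, we set
\begin{align*}
\Psi_k(w)&=\eps^{2m-q}\int_{\{k'\le k\}}\phi_\zz(w)\,\mu(dk',d\zz),\\
[\Psi]_k&=\eps^{2m-q}\int_{\{k'\le k\}}\phi_\zz(w_{k'})\,\mu(dk',d\zz).
\end{align*}
All our terms will have the following properties.
\begin{enumerate}[(P1)]
\item The measure $\mu$ is invariant under the simultaneous reflection of all the $z_i$.
\item A fixed number $N_e\ge q-2m$ of the factors are equal to $w^+(e)$. The other points have age at most $k$, for $\mu$-almost every $(k,\zz)$.
\item The number of minus signs is even.
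\end{enumerate}
By (P2), we have $0\le N-N_e\le d$.

Apply It\^o's formula to $\phi_\zz(w_k)$ between the ages $L$ and $k'$, using \eqref{mild}, and integrate against $\mu$. The stochastic integrals are martingales and Fubini's theorem applies, by \eqref{holder} and the finiteness of $\mu$. Writing $\partial_\zeta$ for the derivative in the direction $P_\zeta$, and $\zeta=(k,y)$, we get
\begin{multline}\label{ito}
\E\big[[\Psi]_L\mid\Gc_L\big]=\Psi_L(w_L)\\
+\E\Big[\int_{(0,L]\times\R}\Big(\frac{\eps^2}2\sigma(v(\zeta))^2\,\partial_\zeta^2\Psi_k(w_k)+\tau\,b(v(\zeta))\,\partial_\zeta\Psi_k(w_k)\Big)d\zeta\Bigm|\Gc_L\Big].
\end{multline}

\medskip\noindent
\emph{Step 2. A finite family of terms.} The \emph{root} has $m=0$, $\varphi=(-1)^qg$, and $q$ plus signs. Its measure is the unit mass at $k=0$, $\zz=(e,\dots,e)$. For this term,
\[
[\Psi]_L=\eps^{-q}g(X_t)(X_t-X_{t-\tau})^q .
\]

Given a term of order $d\le d_*$, expand $\partial_\zeta^2\Psi_k$ by the Leibniz rule. Each of the two derivatives does one of two things. It differentiates $\varphi$ and produces the kernel $P_\zeta(o)$, or it removes a factor $w^{s_i}(z_i)$ and produces the kernel $P_\zeta^{s_i}(z_i)$. Fix one such choice. Call the two kernels $Q_\zeta,Q'_\zeta$, and let $\varrho\in\{0,1,2\}$ be the number of factors removed. Put $J=\max\{0,d_*-d-1+\varrho\}$. Since $v(\zeta)=w_k(\zeta)$, Taylor's formula gives
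\begin{equation}\label{taylor}
\sigma(v(\zeta))^2=\sum_{i<J}\frac{(\sigma^2)^{(i)}(w_k(o))}{i!}\big(w_k^+(\zeta)+w_k^-(\zeta)\big)^i+R_J(\zeta).
\end{equation}
Expand the powers and insert them in \eqref{ito}. Each resulting integral is of the form $[\Psi']_L$ for a term $\Psi'$, which we call a \emph{child} of $\Psi$.

The child has generation $m+1$ and order $d+2-\varrho+i\le d_*$. Its function is a constant multiple of $(\sigma^2)^{(i)}\varphi^{(2-\varrho)}$. Its points are the points of $\Psi$ that were not removed, together with $i$ copies of $\zeta$. Its measure $\mu'$ is the corresponding image of
\begin{equation}\label{child}
\mu([0,k]\times d\zz)\,Q_\zeta Q'_\zeta\,d\zeta .
\end{equation}
Properties (P1) and (P2) are inherited. A child with an odd number of minus signs is identically zero, by (P1) and the identities $w^\pm(\bar z)=\pm w^\pm(z)$. We discard such children, so (P3) holds too.

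If a child is local, Step 3 will show that $\mu'$ has finite total variation on $(0,\infty)$. We then \emph{add to $\mu'$ an atom at $k=0$ of mass $-\mu'((0,\infty))$}. After this modification,
\begin{equation}\label{tail}
\mu'([0,k])=-\mu'((k,\infty)).
\end{equation}
We now repeat the construction with the children, using the modified measures. It stops after finitely many generations, because $2m-q\le d\le d_*$. Neither the measures nor the functions depend on $t$, $\tau$, $b$ or $u_0$.

Let $G_d$ be the sum of $\mu((0,\infty))\varphi$ over the local terms of order $d$. In a local term of generation $m$, all $q$ original factors and all the factors created in \eqref{taylor} have been removed. Counting derivatives shows that $G_d$ has the stated form.

Now add the identities \eqref{ito} over all the terms. The children cancel between the two sides, except for the added atoms, and we are left with
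\begin{equation}\label{sum}
\E[\xi\mid\Gc_L]=\sum_\Psi\Psi_L(w_L)+\E[\mathcal R_L\mid\Gc_L].
\end{equation}
Here $\mathcal R_L$ collects the integrals in \eqref{ito} that contain $b$ or a remainder $R_J$.

\medskip\noindent
\emph{Step 3. The size of the terms.} Put $D=\max_i|z_i|$, with $D=0$ if $N=0$, and
\[
\omega_K(\zz)=(1+D/K)^2\prod_i\chi_K^{s_i}(z_i).
\]
Define $|\Psi|_K=\int_{\{k\le K\}}\omega_K\,d|\mu|$ if $\Psi$ is not local, and $|\Psi|_K=\sup_{k\in I_K}|\mu([0,k])|$ if it is local. We prove by induction on the generation that
\begin{equation}\label{size}
|\Psi|_K\le CK^{(2m-q)H-\delta}.
\end{equation}
For the root, $|\Psi|_K\le CK^{-q}$, which suffices because $H+\delta<1$.

Let $\Psi'$ be a child of a term satisfying \eqref{size}, and let $m'=m+1$. Its value $D'$ of $D$ satisfies
\[
(1+D'/K)^2\le(1+D/K)^2+(1+|\zeta|/K)^2 .
\]
Apply the Cauchy--Schwarz inequality in $\zeta\in I_K\times\R$ to \eqref{child}, and use \eqref{kern}. Each kernel contributes $K^H$, and a kernel that replaces a factor also restores the weight $\chi_K^{s_i}(z_i)$ of that factor. Before any atom is added, we therefore have
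\begin{equation}\label{block}
\int_{\{k\in I_K\}}\omega_K\,d|\mu'|\le CK^{2H}|\Psi|_K\le CK^{(2m'-q)H-\delta}.
\end{equation}

Suppose that $\Psi'$ is local. Then $(2m'-q)H\le d_*H\le\frac12<\delta$, so \eqref{block} is summable over $K$. Thus $\mu'$ is finite, and \eqref{size} follows from \eqref{tail}.

Suppose that $\Psi'$ is not local, and let $N_e$ refer to $\Psi'$. We claim that
\begin{equation}\label{gain}
\omega_K\le C(K'/K)^{\max\{1,N_e\}}\,\omega_{K'}\qquad\text{for }K'\le K .
\end{equation}
Every factor of $\omega_K$ is nonincreasing in $K$. We distinguish three cases.
\begin{itemize}
\item If $N_e\ge1$, use $\chi_K^+(e)\le2(K'/K)\chi_{K'}^+(e)$ for each of the $N_e$ factors.
\item If $N_e=0$ and $D\ge K$, use $1+D/K\le2(K'/K)(1+D/K')$.
\item If $N_e=0$ and $D<K$, then $(1+D/K)^2\le4$ and
\[
\chi_K^+(z_i)\le(K'/K)(1+D/K')\,\chi_{K'}^+(z_i).
\]
By (P3), there is at least one plus sign or there are at least two minus signs. Apply the last inequality to that factor, or its square root to those two factors.
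\end{itemize}
This proves \eqref{gain}. Together with \eqref{block}, it gives
\[
|\Psi'|_K\le C\sum_{K'\le K}(K'/K)^{\max\{1,N_e\}}K'^{\,(2m'-q)H-\delta}.
\]
Since $q-2m'\le N_e$, we have $\max\{1,N_e\}+(2m'-q)H-\delta\ge1-H-\delta>0$. The sum is therefore dominated by its last term, and \eqref{size} follows.

\medskip\noindent
\emph{Step 4. Conclusion.} Let $k\in I_K$ with $k\le t/\tau$, so that $\tau K\le2T$. By \eqref{back} and H\"older's inequality,
\[
\|\phi_\zz(w_k)\|_p\le C(\eps K^H)^N(1+D/K)^{(N-N_e)H}\prod_i\chi_K^{s_i}(z_i)\le C(\eps K^H)^N\omega_K(\zz).
\]
The last step holds whenever $N-N_e\le d_*+2$, since $(d_*+2)H\le1$. Using \eqref{size} and $\eps K^H=(\tau K)^H$, we obtain
\begin{equation}\label{main}
\|\Psi_k(w_k)\|_p\le C(\tau K)^{dH}K^{-\delta}\le CK^{-\delta}.
\end{equation}

It remains to bound the part of $\mathcal R_L$ that comes from $k\in I_K$. We have
\[
\|R_J(\zeta)\|_p\le C(\eps K^H)^J(1+|\zeta|/K)^{JH},
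\]
and $\chi_K^\pm(\zeta)\ge\frac12$ for $k\in I_K$. So an integral containing $R_J$ is estimated exactly like a child with $J$ new factors. That child has order $d_*+1$ or $d_*+2$. By \eqref{block}, its contribution is at most $C(\tau K)^{(d_*+1)H}K^{-\delta}$.

In an integral containing $b$, a single derivative removes at most one factor. By the first bound in \eqref{kern}, the contribution is at most
\[
C\,\tau K\,(\tau K)^{(d-1)H}K^{-\delta}\le C(\tau K)^{1-H}K^{-\delta}.
\]
Both contributions are at most $C(\tau K)^\beta K^{-\delta}$. Since $\beta>\delta$, summing over $K\le2L$ gives
\begin{equation}\label{rem}
\|\mathcal R_L\|_p\le C(\tau L)^\beta L^{-\delta}.
\end{equation}
Now \eqref{key} follows from \eqref{sum}, \eqref{main} and \eqref{rem}.
\end{proof}

\subsection{Two properties of the counterterms}

\begin{lemma}\label{lem:first}
If $q$ is even, then $G_0=(q-1)!!\,\va^{q/2}g\sigma^q$. If $q\ge3$ is odd, then
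\[
G_1=q!!\,\va^{(q-3)/2}\Big(\frac{\va^2}2g'\sigma^{q+1}+\frac{q-1}6\,\theta\,g\sigma^q\sigma'\Big).
\]
\end{lemma}

\begin{proof}
Take $b=0$, a constant initial condition $c$, and $t=L\tau$ with $L$ fixed. Then $w_L\equiv c$, so only local terms contribute to the sum in \eqref{sum}. Their coefficients $\mu([0,L])$ tend to zero as $L\to\infty$, and \eqref{rem} is $o(\eps)$ as $\eps\to0$. Let $O=\eps^{-q}g(v(o))(v(o)-v(e))^q$. It follows that
\[
G_0(c)=\lim_{L\to\infty}\lim_{\eps\to0}\E O\quad(q\text{ even}),\qquad
G_1(c)=\lim_{L\to\infty}\lim_{\eps\to0}\eps^{-1}\E O\quad(q\text{ odd}).
\]

For fixed $L$, iterating \eqref{mild} gives
\[
v=c+\eps\sigma(c)Z+\eps^2(\sigma\sigma')(c)Z^{(2)}+O(\eps^3)\qquad\text{in every }L^p,
\]
where $Z(z)=\int_{k\le L}P_\zeta(z)\widetilde W(d\zeta)$ and $Z^{(2)}(z)=\int_{k\le L}P_\zeta(z)Z(\zeta)\widetilde W(d\zeta)$. Write $\Delta$ for the value at $o$ minus the value at $e$. With all functions evaluated at $c$,
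\[
\E O=g\sigma^q\E(\Delta Z)^q+\eps g'\sigma^{q+1}\E\big[Z(o)(\Delta Z)^q\big]+\eps qg\sigma^q\sigma'\,\E\big[(\Delta Z)^{q-1}\Delta Z^{(2)}\big]+O(\eps^2).
\]
As $L\to\infty$, we have $\va_L:=\E(\Delta Z)^2\to\va$. Also $\E[Z(o)\Delta Z]\to\va/2$, because $\E Z(o)^2-\E Z(e)^2\to0$. This gives $G_0$ and the first part of $G_1$.

The variable $\Delta Z^{(2)}$ belongs to the second chaos. Integrating by parts twice, we get for odd $q$
\[
q\,\E\big[(\Delta Z)^{q-1}\Delta Z^{(2)}\big]=(q-1)\,q!!\,\va_L^{(q-3)/2}\int_{k\le L}(\Delta P_\zeta)^2\,\E[Z(\zeta)\Delta Z]\,d\zeta .
\]
By the semigroup property,
\[
\E[Z(\zeta)\Delta Z]=\frac12\int_k^{|k-1|}p_r(y)\,dr+\frac12\int_{2L-k-1}^{2L-k}p_r(y)\,dr .
\]
The first part is bounded, and the second is $O(L^{-1/\gamma})$ uniformly in $k\le L$. Hence the integral over $\zeta$ tends to $\theta/6$.
\end{proof}

\begin{lemma}\label{lem:tele}
Let $G\in\Pc$. The maxima over $N\le nT$ of
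\[
\Big|\sum_{j<N}\Big(G(X_{t_{j+1}})-n\int_{t_j}^{t_{j+1}}G(X_s)\,ds\Big)\Big|\qquad\text{and}\qquad\Big|\sum_{j<N}(-1)^jG(X_{t_{j+1}})\Big|
\]
are $o(\sqrt n)$ in $L^2$.
\end{lemma}

\begin{proof}
Expand $G(X_{t-\tau})$ around $X_t$ to order $d_*$, and apply Proposition \ref{prop:key} to each power of the increment. This gives
\begin{equation}\label{tele}
G(X_t)-G(X_{t-\tau})=\sum_{i=1}^{d_*}\eps^iE_i(X_t)+\eps\xi'+O(\eps^{d_*+1})
\end{equation}
in every $L^p$. Here $\xi'$ is $\Fc_t$-measurable and satisfies \eqref{key}, and the functions $E_i\in\Pc$ do not depend on $t$, $\tau$ or $u_0$.

We claim that all the $E_i$ vanish. Otherwise, let $i$ be the first index with $E_i\not\equiv0$. Take $\tau=1/n$, sum \eqref{tele} over the grid points in $(0,s]$, and divide by $n\eps^i\ge\sqrt n$. The left side telescopes, and the sum of the variables $\eps\xi'$ is $O(\eps\sqrt n)$ by Lemma \ref{lem:mix}. In the limit we find $\int_0^sE_i(X_r)\,dr=0$ for all $s$, so $E_i(X_0)=0$. Since $u_0$ may be any constant, this is a contradiction.

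Now use \eqref{tele} with $t=t_{j+1}$ and $\tau=a/n$, where $0<a\le1$. By Lemma \ref{lem:mix}, the partial sums of
\[
c_j\big(G(X_{t_{j+1}})-G(X_{t_{j+1}-a/n})\big)
\]
have a maximum of order $n^{1/2-H}+n^{1-(d_*+1)H}=o(\sqrt n)$ in $L^4$. This is uniform in $a$ and in deterministic $c_j\in[0,1]$. For the first claim, take $c_j=1$ and integrate over $a$. For the second, take $a=1$ and let $c_j$ be the indicator of the odd integers; the single boundary term is negligible by \eqref{holder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\emph{Step 1. Reduction.} The range of $X$ on $[0,T]$ is a compact subset of $U$, and both sides of the statement depend only on the values of $A$ near that range. By localization, we may assume $A\in C_c^\infty(\R^2)$.

Take $\tau=1/n$ and put $g_i(y)=\frac{(-1)^i}{i!}\partial_1^iA(y,y)$. Let $\xi_j^i$ and $G_d^i$ be given by Proposition \ref{prop:key} for the pair $(q+i,g_i)$ and $t=t_{j+1}$. Taylor's formula in the first variable of $A$ yields, in every $L^p$,
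\[
n^{qH}F(X_{t_j},X_{t_{j+1}})=\xi_j^0+\sum_m\eps^{2m-q}\Cc_m(X_{t_{j+1}})+\sum_{i=1}^{d_*}\eps^i\xi_j^i+O(\eps^{d_*+1}),
\]
where $0\le2m-q\le d_*$ and $\Cc_m=\sum_{i+d=2m-q}G_d^i$. These functions have the stated form. If $q=2\ell+1$, then $\Cc_{\ell+1}=G_1^0+G_0^1$. If moreover $A$ is symmetric, then $g_1=-\frac12g_0'$, and Lemma \ref{lem:first} gives \eqref{lead}.

After summation over $j$ and division by $\sqrt n$, the last two terms tend to zero u.c.p., by Lemma \ref{lem:mix} and the inequality $(d_*+1)H>\frac12$. By Lemma \ref{lem:tele}, the sums of $\Cc_m(X_{t_{j+1}})$ can be replaced by integrals in case (a), and are negligible in case (b). It remains to find the limit of
\[
V_n(t)=n^{-1/2}\sum_{j<\Nt}c_j\xi_j^0,
\]
where $c_j=1$ in case (a) and $c_j=(-1)^j$ in case (b). Lemma \ref{lem:mix} gives
\[
\E|V_n(t)-V_n(s)|^4\le C\Big(\frac{\Nt-\lfloor ns\rfloor}n\Big)^2 .
\]
So $V_n$ is tight \cite[Theorem 13.5]{Bi}, and we only need the finite dimensional distributions.

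\medskip\noindent
\emph{Step 2. Linearization.} Let $\psi=g_0\sigma^q$. We claim that for each $s>0$,
\begin{equation}\label{lin}
\sup_{s\le t_j\le T}\big\|\xi_j^0-\psi(X_{t_j})\Gamma_j\big\|_2\to0 .
\end{equation}
Fix $L$ and apply \eqref{mild} to $v(o)-v(e)$, with $t=t_{j+1}$. By \eqref{back}, the forecast part is $O(\eps L^{H-1})$. The drift part is $O(\tau L)$. In the stochastic integral, replacing $\sigma(v(\zeta))$ by $\sigma(v(L,0))$ costs at most $C_L\eps^2$, by \eqref{holder}. Extending the remaining Wiener integral to all ages costs $O(\eps L^{H-1})$.

Letting $n\to\infty$ and then $L\to\infty$, we get $\|n^H\Delta X_j-\sigma(X_{t_j})Z_j\|_p\to0$, uniformly in $j$. Since $G_0^0=\psi\,\E Z_j^q$, this proves \eqref{lin}.

\medskip\noindent
\emph{Step 3. Blocks.} Choose a partition $0=s_0<s_1<\cdots$ of $[0,T]$ with mesh $\eta$ that contains the times under consideration, and put $j_i=\lceil ns_i\rceil$. The first block contributes $O(\eta^{1/2})$ to $V_n$. For $i\ge1$, let
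\[
\Sigma_i=\sum_{j_i\le j<j_{i+1}}c_j\big(\xi_j^0-\psi(X_{s_i})\Gamma_j\big).
\]
By \eqref{lin} and \eqref{holder}, each summand has $L^2$ norm at most $C\eta^H$ for large $n$. By \eqref{key} and Lemma \ref{lem:clt}, its conditional expectation at lag $k\le j+1-j_i$ has norm at most $C(1+k)^{-\delta}$.

Fix $\delta'\in(\frac12,\delta)$ and put $\vartheta=H(1-\delta'/\delta)$. The smaller of the two bounds is at most $C\eta^\vartheta(1+k)^{-\delta'}$. Lemma \ref{lem:mix} and the triangle inequality then give, respectively,
\[
\|\Sigma_i\|_2^2\le C\eta^{2\vartheta}(j_{i+1}-j_i),\qquad\big\|\E[\Sigma_i\mid\Fc_{t_{j_i}}]\big\|_2\le Cn^{1-\delta}=o(\sqrt n).
\]
The variables $\Sigma_i-\E[\Sigma_i\mid\Fc_{t_{j_i}}]$ are orthogonal. Hence every partial sum of the $n^{-1/2}\Sigma_i$ has $L^2$ norm at most $C\eta^\vartheta+o(1)$.

By Lemma \ref{lem:clt}, the partial sums of $n^{-1/2}\psi(X_{s_i})\sum_{j_i\le j<j_{i+1}}c_j\Gamma_j$ converge stably to those of $\varsigma\,\psi(X_{s_i})(B_{s_{i+1}}-B_{s_i})$. Here $\varsigma=\varsigma_q$ in case (a) and $\varsigma=\kappa$ in case (b). As $\eta\to0$, the latter sums converge in $L^2$ to $\varsigma\int\psi(X)\,dB$. This completes the proof.\qed

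\section{Asymptotic behavior of the Riemann sums}\label{sec:sums}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
The function $F$ in \eqref{Fnu} is antisymmetric, because $\nu$ is symmetric. By \eqref{kappa} and Taylor's formula at $(x+y)/2$, we can write $F(x,y)=A(x,y)(y-x)^{2\ell+1}$, where $A$ is smooth and symmetric and $A(x,x)=\kappa_\nu f^{(2\ell+1)}(x)$. Moreover,
\[
\sum_{j<\Nt}F(X_{t_j},X_{t_{j+1}})=f(X_{\Nt/n})-f(X_0)-S_n^\nu(f',t).
\]
By Theorem \ref{thm:var}(a), this equals
\begin{equation}\label{exp}
\sum_{m\ge\ell+1}n^{1-2mH}\int_0^t\Cc_m^{\nu,f}(X_s)\,ds+n^{\frac12-(2\ell+1)H}N_n(t),
\end{equation}
where $N_n$ converges stably to $\kappa_\nu\varsigma_{2\ell+1}\int(f^{(2\ell+1)}\sigma^{2\ell+1})(X)\,dB$.

By \eqref{lead}, the term $m=\ell+1$ is $n^{1-(2\ell+2)H}D_t$. All the other terms are of smaller order, since $H<\frac12$. This proves (a).

If $H\ge\frac1{4\ell+2}$, the sum in \eqref{exp} includes every $m\ge\ell+1$ with $2mH\le1$, and its other terms tend to zero. The factor in front of $N_n$ tends to zero if $H>\frac1{4\ell+2}$, and equals one if $H=\frac1{4\ell+2}$. This proves (b).
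\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Here $H=\frac14$ and $\theta_1=1-3/\pi$. The cubic variation is given by Theorem \ref{thm:var}(a) with $q=3$ and $A=1$. The trapezoidal formula is the critical case of Theorem \ref{thm:nu}(a), with $\ell=1$ and $\kappa_\nu=-1/12$.

For the midpoint sums, we have
\begin{multline}\label{mid}
M_n(f',t)=\sum_{j<2\lfloor nt/2\rfloor}\frac{f'(X_{t_j})+f'(X_{t_{j+1}})}2\,\Delta X_j\\
+\frac12\sum_{j<2\lfloor nt/2\rfloor}(-1)^j\big(f'(X_{t_{j+1}})-f'(X_{t_j})\big)\Delta X_j .
\end{multline}
The first sum is the trapezoidal sum. Theorem \ref{thm:var}(b) applies to the second, with $A(x,x)=\frac12f''(x)$. We conclude by replacing $B$ with $-B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kpz}]
Take $U=(0,\infty)$ and $\Lambda(x)=\lambda^{-1}\log x$, so that $Y=\Lambda(X)$. Apply Theorem \ref{thm:var} to $F(\Lambda(x),\Lambda(y))$, for each of the three functions $F$ used in the previous proof. This preserves antisymmetry and multiplies $A(x,x)$ by $\Lambda'(x)^q$. Since $\Lambda'\sigma=1$ and $\sigma'=\lambda$, the formulas follow as before.

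On an interval of length $s$, the cubic sums of $Y$ converge in probability to $\lambda(1-3/\pi)s$. Those of its time reversal converge to the opposite value. Those of a fractional Brownian motion of index $1/4$ converge to zero \cite{GNRV}. For any two of these laws, the convergence holds almost surely along a common subsequence. The two laws are therefore carried by disjoint sets of paths.
\end{proof}

\section{Appendix}\label{sec:app}

The first lemma uses the notation of Section \ref{sec:fore}.

\begin{lemma}\label{lem:kernel}
Let $Q_\zeta=P_\zeta^\pm(z)$ and $\chi=\chi_K^\pm(z)$, or else let $Q_\zeta=P_\zeta(o)$, $z=o$ and $\chi=1$. With all integrals taken over $\zeta\in I_K\times\R$,
\begin{equation}\label{kern}
\int|Q_\zeta|\,d\zeta\le CK\chi,\qquad\int Q_\zeta^2\Big(1+\frac{|\zeta|}K\Big)^id\zeta\le CK^{2H}\chi^2\Big(1+\frac{|z|}K\Big)^i\quad(i=0,2).
\end{equation}
If $k\in I_K$, $k\le t/\tau$, and $z$ has age at most $\max\{k,1\}$, then $\|w_k(o)\|_p\le C$ and
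\begin{equation}\label{back}
\|w_k^\pm(z)\|_p\le C\eps K^H\chi_K^\pm(z)\Big(1+\frac{|z|}K\Big)^H .
\end{equation}
\end{lemma}

\begin{proof}
By scaling and \eqref{stable},
\[
\int_0^K\!\!\int_\R p_r(y)^2\big(1+|y|^\gamma/K\big)^2\,dy\,dr\le CK^{2H}.
\]
For $z=(r,x)$ and $k\le K$, we have $|\zeta|\le C(K+|z|+|y-x|^\gamma)$. So \eqref{kern} holds for $Q_\zeta=P_\zeta(z)$ with $\chi$ replaced by $1$. By \eqref{mild} and \eqref{holder},
\[
\|w_k(z)-v(z)\|_p\le C\eps K^H,\qquad\|v(z)-v(o)\|_p\le C\eps|z|^H .
\]
These bounds prove the statements about $P_\zeta(o)$ and $w_k(o)$. They also prove the lemma when $K=1$ or $|z|>K/4$, since then $\chi_K^\pm(z)\ge\frac14$.

Now let $K\ge2$ and $|z|\le K/4$, so that $k-r\ge K/4$ for $k\in I_K$. The function $P_\zeta^-(z)$ is a first difference of $p$ in space. The function $P_\zeta^+(z)$ is the sum of a second difference in space and a first difference in time. Since $\gamma\le2$,
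\[
K^{-1/\gamma}|x|\le\chi_K^-(z),\qquad r/K+K^{-2/\gamma}x^2\le\chi_K^+(z).
\]
Taylor's formula, scaling and \eqref{stable} therefore give
\[
|P_\zeta^\pm(z)|\le C\chi_K^\pm(z)\,K^{-1/\gamma}\big(1+K^{-1/\gamma}|y|\big)^{-1-\gamma},
\]
which implies \eqref{kern}. Finally, $\int P_\zeta^\pm(z)\,dy=0$, so
\[
w_k^\pm(z)=\int_\R P_\zeta^\pm(z)\big(v(k,y)-v(k,0)\big)\,dy .
\]
Since $\|v(k,y)-v(k,0)\|_p\le C\eps|y|^{\gamma H}$, this gives \eqref{back}.
\end{proof}

\begin{lemma}\label{lem:theta}
The constant $\theta$ in \eqref{theta} is strictly positive for every $\gamma\in(1,2]$. It equals $1-3/\pi$ when $\gamma=2$.
\end{lemma}

\begin{proof}
Let $\mathsf T(a,a',r)=\int p_ap_{a'}p_r\,dy$. Splitting \eqref{theta} at $k=1$ gives $\theta=3(J_1-J_2)$, where
\begin{align*}
J_1&=\int_0^1\!\int_k^{1-k}\mathsf T(k,k,r)\,dr\,dk,\\
J_2&=\int_0^\infty\!\!\int_a^{a+1}\big(\mathsf T(a,a,r)-2\mathsf T(a,a+1,r)+\mathsf T(a+1,a+1,r)\big)\,dr\,da .
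\end{align*}
Both integrals converge absolutely, because $\int_0^1\|p_r\|_\infty\,dr<\infty$ and $\va<\infty$.

\medskip\noindent
\emph{Positivity.} For $\xi_1+\xi_2+\xi_3=0$, put $\lambda_i=|\xi_i|^\gamma/2$ and $S=\lambda_1+\lambda_2+\lambda_3$. Let $dm=(2\pi)^{-2}d\xi_1d\xi_2$, which is invariant under permutations of the three indices. Then
\[
\mathsf T(a,a',r)=\int e^{-a\lambda_1-a'\lambda_2-r\lambda_3}\,dm .
\]
Fubini's theorem applies: the Fourier integrand is positive in $J_1$, apart from the orientation of the $r$-integral, and it is positive in $J_2$. Put $x_i=S/2-\lambda_i$ and
\[
\phi_i=\int_0^1e^{-(S-\lambda_i)k-\lambda_i(1-k)}\,dk=e^{-S/2}\,\frac{\sinh x_i}{x_i}.
\]
Integrating in the time variables gives
\[
J_1-J_2=\int\frac1{\lambda_3}\Big(\frac{1-e^{-S}}S-\phi_3-\frac{\prod_i(1-e^{-\lambda_i})}S\Big)dm=\int\frac{\sum_i(S-2\lambda_i)\phi_i-S\phi_3}{\lambda_3S}\,dm .
\]
Adding the three cyclic permutations of the integrand, we obtain
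\[
\theta=\int\frac1S\sum_{i<j}\frac{(\phi_i-\phi_j)(\lambda_j-\lambda_i)}{\lambda_l}\,dm,
\]
where $l$ denotes the third index. We have $x_i^2-x_j^2=(\lambda_j-\lambda_i)\lambda_l$, and $\sinh x/x$ is strictly increasing in $x^2$. So each summand is positive almost everywhere, and $\theta>0$.

\medskip\noindent
\emph{The case $\gamma=2$.} Now $\mathsf T(a,a',r)=(2\pi)^{-1}(aa'+ar+a'r)^{-1/2}$, so
\[
2\pi J_1=\int_0^1\Big(\sqrt{\frac{2-k}k}-\sqrt3\Big)dk=1+\frac\pi2-\sqrt3 .
\]
Put $\alpha_1=\sqrt{a(3a+2)}$ and $\alpha_2=\sqrt{(a+1)(3a+1)}$. Then
\begin{align*}
2\pi J_2&=\int_0^\infty\Big(\frac{\alpha_1}a-\frac{\alpha_2}{a+1}-\frac{4(\alpha_2-\alpha_1)}{2a+1}\Big)da\\
&=\int_0^\infty\Big(3\frac d{da}(\alpha_1-\alpha_2)+\frac1{(2a+1)\alpha_2}-\frac1{(2a+1)\alpha_1}\Big)da .
\end{align*}
The first part equals $3-\sqrt3$. With $x=1/(2a+1)$, the other two become
\[
\int_0^1\frac{dx}{\sqrt{4-(x-1)^2}}-\int_0^1\frac{dx}{\sqrt{4-(x+1)^2}}=\frac\pi6-\frac\pi3 .
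\]
Hence $2\pi(J_1-J_2)=\frac{2\pi}3-2$, and $\theta=1-3/\pi$.
\end{proof}

\end{document}
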